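\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{indentfirst}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{example}[definition]{Example}
\newtheorem{fact}[definition]{Fact}
\newtheorem{ques}[definition]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\up}{\Pi^\mathrm{def}}
\newcommand{\Hh}{\mathbf{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Tr}{\mathcal{T}}

\begin{document}
\title{Simple locally compact groups of finite dp-rank\\ and their boundaries}
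\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a non-discrete, compactly generated, topologically simple, totally disconnected locally compact group. We prove that $G$, with a predicate for a compact open subgroup, has finite dp-rank if and only if it is a simple algebraic group over a $p$-adic field. It suffices to assume finite dp-rank for a dense subgroup. The flag variety of $G$ is then an externally definable minimal proximal flow of that subgroup.

We also classify the minimal non-elementary definable actions of groups of finite dp-rank on locally finite trees. The closure of the acting group is virtually a $p$-adic algebraic group of rank one, and the space of ends is its flag variety.
\end{abstract}

\section{Introduction}

A \emph{boundary} of a topological group is a minimal strongly proximal flow. Every group has a largest boundary, and for a semisimple group over a local field it is the flag variety (see \cite{Glasner,Margulis}). Among totally disconnected locally compact (t.d.l.c.) groups, this is a very special situation. Let $\mathscr S$ be the class of non-discrete, compactly generated, topologically simple t.d.l.c.\ groups. Besides the simple algebraic groups over non-archimedean local fields, $\mathscr S$ contains groups of tree automorphisms, complete Kac--Moody groups and Neretin's groups. No classification is in sight \cite{CRW}.

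In model theory, one considers the flows of a definable group $\Gamma$ whose orbit maps are definable. Among the minimal proximal ones there is a largest, denoted $\up(\Gamma)$ \cite{KP}. Zhang \cite{Zhang} proved that it is strongly proximal in NIP theories. He also computed it for all groups definable in $\Q_p$: it is the space of types of full dimension on a flag variety. This answers a question of Penazzi, Pillay and Yao \cite{PPY}, and rests on the structure theory of $p$-adic definable groups in \cite{PYZ,YZ}.

In all of this work the field is given in advance, and the flag variety is built from it. It is natural to ask whether tameness alone produces both.

\begin{ques}\label{ques}
Suppose that a group is tame in the sense of model theory, with no field in view. Must its simple pieces be algebraic, and must their boundaries be flag varieties?
\end{ques}

We give a positive answer for simple locally compact groups, when ``tame'' means ``of finite dp-rank''. All groups definable in $\Q_p$ have finite dp-rank \cite{DGL}.

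Call a t.d.l.c.\ group $G$ a \emph{definable completion} of a definable group $\Gamma$ if there is a homomorphism $\pi:\Gamma\to G$ with dense image such that $\pi^{-1}(V)$ is definable for some compact open subgroup $V\le G$. For instance, $\Gamma$ may be $G$, or any dense subgroup, in a language with a predicate for $\Gamma\cap V$. For a semisimple group $\Hh$ over $\Q_p$, let $\Hh(\Q_p)^+$ be the subgroup generated by the unipotent elements of $\Hh(\Q_p)$.

\begin{theorem}\label{thm-simple}
For $G\in\mathscr S$, the following are equivalent.
\begin{enumerate}[(i)]
\item The structure $(G,\cdot,V)$ has finite dp-rank for some, equivalently every, compact open subgroup $V$.
\item $G$ is a definable completion of a group of finite dp-rank.
\item $G\cong\Hh(\Q_p)^+$ for a prime $p$ and an adjoint, $\Q_p$-simple, isotropic algebraic group $\Hh$ over $\Q_p$.
\end{enumerate}
\end{theorem}

By restriction of scalars, (iii) covers the finite extensions of $\Q_p$. A non-discrete topologically simple locally compact group that is not totally disconnected is a simple real Lie group, by the solution of Hilbert's fifth problem. So Theorem \ref{thm-simple} is an algebraicity theorem of Cherlin--Zilber type for all non-discrete compactly generated simple locally compact groups.

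The proof works for a larger class. Call $G$ \emph{just non-compact} if it is not compact and all its nontrivial closed normal subgroups are cocompact. Every member of $\mathscr S$ has this property.

\begin{theorem}\label{thm-main}
Let $G$ be a non-discrete, compactly generated, just non-compact t.d.l.c.\ group which is a definable completion of a group $\Gamma$ of finite dp-rank.
\begin{enumerate}[(i)]
\item There are a prime $p$ and an adjoint semisimple group $\Hh$ over $\Q_p$, without anisotropic factors, such that
$$\Hh(\Q_p)^+\le G\le\Aut(\Hh)(\Q_p).$$
Both inclusions are open and of finite index.
\item The flag variety $\F$ of minimal parabolic $\Q_p$-subgroups of $\Hh$ is an externally definable boundary of $\Gamma$. Hence $\up(\Gamma)$, computed in the Shelah expansion, maps onto $\F$, and $\Gamma$ is not definably amenable.
\end{enumerate}
\end{theorem}

Thus the algebraic group and the flag variety, which are the input in \cite{Zhang}, can be recovered from an abstract rank condition.

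For groups acting on trees, no simplicity assumption is needed. An action of $\Gamma$ on a tree $\Tr$ is \emph{minimal} if there is no proper invariant subtree. It is \emph{non-elementary} if $\Tr$ has at least three ends and none of them is fixed. It is \emph{definable} if, for some vertex $o$, the relation $g_1o\in[g_2o,g_3o]$ is definable on $\Gamma^3$.

\begin{theorem}\label{thm-tree}
Let $\Gamma$ be a group definable in an NIP theory, with a minimal, non-elementary, definable action on a locally finite tree $\Tr$. Let $G$ be the closure of its image in $\Aut(\Tr)$.
\begin{enumerate}[(i)]
\item $G$ is transitive on the bi-infinite geodesics of $\Tr$.
\item If $\Gamma$ has finite dp-rank, then $G$ is as in Theorem \ref{thm-main}(i), with $\Hh$ of $\Q_p$-rank one, and $\partial\Tr\cong\F$ as $G$-flows.
\end{enumerate}
\end{theorem}

The closest earlier result is due to Macpherson and Tent \cite{MT}. They consider a profinite group in which \emph{all} open subgroups are uniformly definable, and show that it is NIP exactly when it is virtually a finite product of $p$-adic analytic groups. Our hypothesis only provides the conjugates of a single open subgroup, so their theorem does not apply. We do follow them in using the Baldwin--Saxl lemma to control finite quotients. Algebraicity theorems for simple groups are known in o-minimal structures \cite{PPS} and in various valued fields \cite{GHM}, where the ambient geometry is available. For fields, finite dp-rank was classified by Johnson \cite{Johnson}. Caprace and De Medts \cite{CDM} characterized rank one $p$-adic groups acting on trees by their contraction groups. Theorem \ref{thm-tree}(i) parallels results on type I groups in \cite{HR,CKM}.

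The proof of Theorem \ref{thm-main} has two steps. First, NIP gives a commutator estimate, in the spirit of Gleason's lemma, and from it we build an abelian tangent group on which $G$ acts. If the tangent group is torsion-free, then $G$ is a $p$-adic Lie group. Second, finite dp-rank rules out torsion. A variant of Zilber's indecomposability argument bounds the dimension of infinite definable subgroups away from zero, whereas in characteristic $p$ the $p^j$-th powers form subgroups of arbitrarily small dimension. This last idea is modelled on the usual proof that fields of finite dp-rank are perfect.

We do not answer Question \ref{ques} in full. We do not know whether NIP suffices in Theorem \ref{thm-simple}; the remaining case is the one in which the tangent group has torsion. Nor do we treat boundaries that have no underlying locally compact group, such as those of $\SL_2(\mathbb C((t)))$.

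\

Section \ref{sec-prelim} sets up a definable filtration of $G$. Section \ref{sec-tangent} constructs the tangent group, and Section \ref{sec-torsion} shows that it is torsion-free. Theorems \ref{thm-simple} and \ref{thm-main} are proved in Section \ref{sec-padic}, and Theorem \ref{thm-tree} in Section \ref{sec-tree}.

As for notation, $\Gamma$ is always the set of points of a definable group in a model of an NIP theory, and ``definable'' allows parameters. No saturation is assumed. Our reference for NIP, dp-rank and the Shelah expansion is \cite{Simon}. We write $x^g=g^{-1}xg$ and $[x,y]=x^{-1}x^y$.

\section{Definable completions}\label{sec-prelim}

We begin with the background that we use.

\begin{definition}
$\Gamma$ has dp-rank at least $m$ if there are formulas $\varphi_j(x;y_j)$, $1\le j\le m$, with the following property. For every $N$ there are parameters $b_{j,a}$, $1\le a\le N$, such that for each $\eta:\{1,\dots,m\}\to\{1,\dots,N\}$ some $w\in\Gamma$ satisfies $\varphi_j(w;b_{j,a})\iff a=\eta(j)$ for all $j,a$.
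\end{definition}

\begin{fact}[Baldwin--Saxl \cite{BS}; see \cite{Simon}]\label{fact-BS}
For each uniformly definable family of subgroups of $\Gamma$ there is $k$ such that the intersection of any finite subfamily is the intersection of at most $k$ of its members.
\end{fact}

\begin{fact}[Zelmanov \cite{Zelmanov}]\label{fact-Z}
A profinite torsion group is locally finite.
\end{fact}

In Sections \ref{sec-prelim}--\ref{sec-padic}, $G$ is a non-discrete, compactly generated, just non-compact t.d.l.c.\ group, $\pi:\Gamma\to G$ has dense image, and $V$ is a compact open subgroup with $\pi^{-1}(V)$ definable. The intersection of the conjugates of $V$ is a compact normal subgroup, so it is trivial.

A family of clopen subsets of $G$ is \emph{uniformly definable} if the preimages under $\pi$ are defined by instances of one formula. By density, a clopen set is determined by its preimage, and $\pi^{-1}(OO')=\pi^{-1}(O)\pi^{-1}(O')$ for open sets $O,O'$. Also $\pi^{-1}(V)$ maps onto every finite continuous quotient of $V$. So Fact \ref{fact-BS} applies to uniformly definable families of open subgroups of $G$. The conjugates of $V$ form such a family, because $G=\pi(\Gamma)V$.

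Fix a compact symmetric generating set $B=VBV$ containing $V$. Write $B=FV$, with $F\subseteq\pi(\Gamma)$ finite. Put $V_0=V$ and
$$V_n=\bigcap_{g\in B^n}gVg^{-1}\qquad(n\ge1).$$
Each $V_n$ is a finite intersection of conjugates of $V$, and is normal in $V$. The $V_n$ decrease and have trivial intersection, so they form a basis at $1$. Since $B^{n+1}=FB^n$, we have
\begin{equation}\label{eq-filt}
V_{n+1}=\bigcap_{s\in F}sV_ns^{-1},\qquad\text{and}\qquad V_{n+1}^{\,g}\subseteq V_n\ \text{ for } g\in B.
\end{equation}
The elements of $V_n\setminus V_{n+1}$ are said to have \emph{level} $n$.

\begin{lemma}\label{lemma-filt}
\begin{enumerate}[(i)]
\item If $x$ has level $n\ge1$, then $x^s$ has level $n-1$ for some $s\in F$. Every level occurs.
\item The family $(V_n)_n$ is uniformly definable.
\item There is $\lambda$ such that $|V_n:V_{n+1}|\le\lambda$ for all $n$.
\end{enumerate}
\end{lemma}
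\begin{proof}
(i) By (\ref{eq-filt}), $x^s\in V_{n-1}$ for all $s\in F$, and $x^s\notin V_n$ for some $s\in F$. As $G$ is not discrete, there are elements of arbitrarily large level. So all levels occur.

(ii) By Fact \ref{fact-BS}, there is $k$ such that every $V_n$ is the intersection of at most $k$ of the conjugates that define it.

(iii) Write $V_{n+1}=\bigcap_{i\le k}g_iVg_i^{-1}$ with $g_i=h_is_i$, $h_i\in B^n$ and $s_i\in B$. Since $V_n\le h_iVh_i^{-1}$,
$$|V_n:V_n\cap g_iVg_i^{-1}|\le|V:V\cap s_iVs_i^{-1}|\le|B/V|\le|F|.$$
So $\lambda=|F|^k$ works.
\end{proof}

For $x\in V$ let $C(x,n)=\{y\in V:[x,y]\in V_n\}$. This is the preimage of a centralizer in $V/V_n$. These subgroups are uniformly definable, as $x$ and $n$ vary.

\section{A tangent group in NIP theories}\label{sec-tangent}

This section uses only NIP. The key point is that small elements of $G$ act almost trivially at all scales at once.

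\begin{lemma}\label{lemma-gleason}
For every $c\ge1$ there is $m(c)$ such that $[V_{m(c)},V_n]\subseteq V_{n+c}$ for all $n$.
\end{lemma}
\begin{proof}
Let $K_n$ be the kernel of the action of $V$ on $V_n/V_{n+c}$ by conjugation. The $K_n$ are uniformly definable, and have index at most $(\lambda^c)!$ in $V$. By Fact \ref{fact-BS}, their finite intersections have bounded index. So $\bigcap_nK_n$ is a finite intersection, and it is open.
\end{proof}

Fix a nonprincipal ultrafilter on $\N$, to which ``almost all'' will refer. In the ultrapower of $G$, define
$$v((x_n)_n)=\sup\{i\in\Z: x_n\in V_{n+i}\text{ for almost all }n\}\in\Z\cup\{\pm\infty\}.$$
The elements with $v>-\infty$ form a subgroup, and those with $v=\infty$ form a normal subgroup of it. The quotient $L$ is the \emph{tangent group}. Put $L_i=\{x\in L:v(x)\ge i\}$. By (\ref{eq-filt}), conjugation defines an action of $G$ on $L$, and $V$ preserves every $L_i$.

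\begin{lemma}\label{lemma-tangent}
$L$ is a nontrivial locally compact abelian group, in which the $L_i$ form a basis of compact open subgroups, and $|L_i:L_{i+1}|\le\lambda$. In additive notation, the following hold.
\begin{enumerate}[(i)]
\item $v(gx)\ge v(x)-1$ for $g\in B$ and $x\in L$.
\item For each $x\ne0$ there is $g\in B$ with $v(gx)=v(x)-1$.
\item $v(gx-x)\ge v(x)+c$ for $g\in V_{m(c)}$. In particular, the action is continuous.
\item $G$ acts faithfully on every nonzero invariant subgroup of $L$.
\item Every element of $G$ that centralizes an open subgroup is trivial.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(x_n)$ and $(y_n)$ represent elements of $L$, and fix $c$. For almost all $n$ we have $x_n\in V_{m(c)}$. So Lemma \ref{lemma-gleason} gives $v(([x_n,y_n]))\ge v((y_n))+c$. As $c$ is arbitrary, $L$ is abelian. The group $L_i/L_{i+1}$ is the ultraproduct of the groups $V_{n+i}/V_{n+i+1}$, so it is nontrivial and of order at most $\lambda$. By countable saturation of the ultrapower, $L_i=\varprojlim_jL_i/L_j$. Thus $L_i$ is compact.

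Parts (i), (ii) and (iii) follow from (\ref{eq-filt}), Lemma \ref{lemma-filt}(i) and Lemma \ref{lemma-gleason}, respectively.

For (iv), the kernel of the action on an invariant subgroup is closed and normal. If it is nontrivial, then it is cocompact. The orbits in that subgroup are then compact, so each lies in some $L_i$. By (ii), this is impossible for a nonzero orbit.

An element as in (v) acts trivially on $L$, so it is trivial by (iv).
\end{proof}

\begin{prop}\label{prop-Lie}
If $L$ is torsion-free, then $G$ is a $p$-adic Lie group for some prime $p$.
\end{prop}
\begin{proof}
Choose $p$ such that the Sylow $p$-subgroup $A_0$ of $L_0$ is nonzero. We claim that there is $c$ with
$$v(px)\le v(x)+c\qquad\text{for all nonzero }x\in L_0.$$
Suppose that $v(x)=i\ge0$ and $v(px)>i+c$. By Lemma \ref{lemma-tangent}(i,ii), there is $g\in B^i$ with $v(gx)=0$ and $v(p\,gx)>c$. If this happens for every $c$, then compactness of $L_0\setminus L_1$ gives a nonzero element killed by $p$. This proves the claim.

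It follows that, for $n\ge c$, the kernel of multiplication by $p$ on the finite group $L_0/L_n$ lies in $L_{n-c}/L_n$. So the cokernel has order at most $\lambda^c$. Hence $L_0/pL_0$ is finite, and $A_0\cong\Z_p^r$ for some $r$.

The subgroup $A=\{x\in L:p^jx\to0\}$ is $G$-invariant and torsion-free, and $A/A_0$ is torsion. So an element of $V$ acting trivially on $A_0$ acts trivially on $A$, and is trivial by Lemma \ref{lemma-tangent}(iv). Thus $V$ is isomorphic to a closed subgroup of $\GL_r(\Z_p)$. Such a group is $p$-adic analytic \cite{DDMS}, and so is $G$.
\end{proof}

\section{Torsion in finite dp-rank}\label{sec-torsion}

From now on $\Gamma$ has finite dp-rank $d$. We first describe the subsets of $V$ to which the rank can be applied.

\begin{definition}
A closed set $X\subseteq V$ is \emph{residually definable} if the family $(XV_n)_n$ is uniformly definable. We say that $X$ is \emph{locally contained} in $Y$ if $X\cap V_n\subseteq Y$ for some $n$.
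\end{definition}

\begin{lemma}\label{lemma-closure}
The centralizer $C_V(E)$ of any subset $E\subseteq V$ is residually definable. If $X$ and $Y$ are residually definable, then so are $XY$, $X^{-1}$, $X\cap V_m$ and $\{x^q:x\in X\}$. So is $X^s$, provided that $X\subseteq V_1$ and $s\in F$.
\end{lemma}
\begin{proof}
Let $C_m=\bigcap_{x\in E}C(x,m)$. This is a finite intersection, so $(C_m)_m$ is uniformly definable by Fact \ref{fact-BS}. The $C_m$ decrease to $C_V(E)$. By compactness, for each $n$ we have $C_V(E)V_n=C_mV_n$ when $m$ is large. This proves the first statement.

Products, inverses and powers are computed in the quotients $V/V_n$. Finally, $(X\cap V_m)V_n=XV_n\cap V_m$ for $n\ge m$, and $X^sV_n=(XV_{n+1})^sV_n$.
\end{proof}

\begin{lemma}\label{lemma-rank}
Let $X_1,\dots,X_m$ be residually definable. Put $Y_0=\{1\}$ and $Y_j=X_1\cdots X_j$. Suppose that, for each $j$, the set $X_j$ is not locally contained in $Y_{j-1}^{-1}Y_{j-1}$. Then $m\le d$.
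\end{lemma}
\begin{proof}
Fix $N$. We choose integers $0=n_0<n_1<\dots<n_m$ and elements $x_{j,a}\in X_j\cap V_{n_{j-1}}$, $1\le a\le N$, by induction on $j$.

The set $D=Y_{j-1}^{-1}Y_{j-1}$ is closed and symmetric, and $X_j\setminus D$ has elements arbitrarily close to $1$. Choose $x_{j,1},\dots,x_{j,N}$ in $(X_j\cap V_{n_{j-1}})\setminus D$ one after another, each so close to $1$ that $x_{j,a}x_{j,b}^{-1}\notin D$ for $a<b$. By symmetry this holds whenever $a\ne b$. Then choose $n_j$ so large that $x_{j,a}x_{j,b}^{-1}\notin DV_{n_j}$ for $a\ne b$.

Given $\eta:\{1,\dots,m\}\to\{1,\dots,N\}$, let $w=x_{1,\eta(1)}\cdots x_{m,\eta(m)}$. Modulo $V_{n_j}$, this element equals $y\,x_{j,\eta(j)}$ for some $y\in Y_{j-1}$. Therefore
$$w\in Y_{j-1}V_{n_j}x_{j,a}\iff a=\eta(j).$$
The same holds for every element of $wV_{n_m}$, and this coset meets $\pi(\Gamma)$. For each $j$, the sets $Y_{j-1}V_nx$, with $n\in\N$ and $x\in V$, form a uniformly definable family that does not depend on $N$. So $\Gamma$ has dp-rank at least $m$.
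\end{proof}

Suppose now, towards a contradiction, that
$$A=\{x\in L:px=0\}$$
is nonzero for some prime $p$. It is an invariant subgroup, so $G$ acts faithfully on it. This action gives a second filtration of $V$: for $t\ge0$, put
$$W_t=\{y\in V: v(yx-x)\ge v(x)+t\text{ for all }x\in A\}.$$
Each $W_t$ is a normal subgroup of $V$. It is open, since it contains $V_{m(t)}$ when $t\ge1$. By faithfulness, $\bigcap_tW_t=\{1\}$.

\begin{lemma}\label{lemma-W}
\begin{enumerate}[(i)]
\item If $y\in W_t$, then $y^p\in W_{pt}$. In particular, $W_1$ is a pro-$p$ group.
\item There is $\kappa$ such that $|V:W_t|\le2^{\kappa t}$ for all $t$.
\item There is $t_0$ such that $W_{t+2}^{\,s}\subseteq W_t$ for all $t\ge t_0$ and $s\in F$, and $W_{t_0+2n}\subseteq V_n$ for all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) As endomorphisms of $A$, we have $y^p-1=(y-1)^p$.

(ii) Let $t\ge1$. The group $W_t$ is the intersection, over the nonzero $x\in A$, of the stabilizers in $V$ of the cosets $x+L_{v(x)+t}$. Each stabilizer has index at most $\lambda^t$.

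Let $(x_n)$ represent $x$. For almost all $n$, the subgroup $C(x_n,n+v(x)+t)$ contains $V_{m(t)}$. Only finitely many subgroups of $V$ do so. Hence this subgroup is the same for almost all $n$, and it equals the stabilizer of $x+L_{v(x)+t}$.

So $W_t$ is a finite intersection of members of the family $C(x,n)$, each of index at most $\lambda^t$. By Fact \ref{fact-BS}, a number of them independent of $t$ suffices.

(iii) By compactness, $W_{t_0}\subseteq V_1$ for some $t_0$. If $t\ge t_0$ and $y\in W_{t+2}$, then $y^s\in V$. Applying Lemma \ref{lemma-tangent}(i) twice gives $y^s\in W_t$. The last inclusion follows from (\ref{eq-filt}) by induction on $n$.
\end{proof}

For nonempty $X\subseteq V$, define
$$\dim X=\limsup_{t\to\infty}\frac1t\log_2|XW_t/W_t|.$$
Then $\dim X^{-1}=\dim X$ and $\dim XY\le\dim X+\dim Y$. By Lemma \ref{lemma-W}(iii), $\dim X^s\le\dim X$ for $X\subseteq V_1$ and $s\in F$.

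The next lemma is the main use of finite dp-rank.

\begin{lemma}\label{lemma-gap}
Every infinite residually definable subgroup $S\le V_d$ satisfies $\dim S\ge5^{-d}$.
\end{lemma}
\begin{proof}
We construct residually definable sets $X_j$ containing $1$, starting with $X_1=S$. Since $S$ is infinite and compact, it is not locally contained in $\{1\}$.

Suppose that $X_1,\dots,X_j$ have been constructed, where $j\le d$, and that $Y_j=X_1\cdots X_j$ lies in $V_{d+1-j}$. Put $D_j=Y_j^{-1}Y_j$. If one of the sets
$$D_jD_j,\qquad D_j^{\,s}\quad(s\in F)$$
is not locally contained in $D_j$, let $X_{j+1}$ be such a set. Then $Y_{j+1}\subseteq V_{d-j}$ and $\dim Y_{j+1}\le5\dim Y_j$.

By Lemma \ref{lemma-rank}, the construction stops at some $j\le d$. The closed symmetric set $D=D_j$ then contains $S$, and
$$\dim D\le2\cdot5^{d-1}\dim S.$$
Moreover, there is $n_0$ such that
$$DD\cap V_{n_0}\subseteq D,\qquad D^s\cap V_{n_0}\subseteq D\quad(s\in F).$$

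The first inclusion shows that $H=D\cap V_{n_0}$ is a subgroup. It contains $S\cap V_{n_0}$, so it has elements of arbitrarily large level. Let $x\in H$ have level $n>n_0$. By Lemma \ref{lemma-filt}(i), some $x^s$ has level $n-1$, and $x^s\in H$ by the second inclusion. So $H$ has elements of every level at least $n_0$. Using Lemma \ref{lemma-W}(iii), we get
$$|HW_{t_0+2n}/W_{t_0+2n}|\ge|HV_n/V_n|\ge2^{n-n_0}\qquad(n\ge n_0).$$
Hence $\dim D\ge1/2$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lemma-torsion}
$V$ is a torsion group.
\end{lemma}
\begin{proof}
Suppose that $z\in V$ has infinite order. The group $Z=V_d\cap C_V(C_V(z))$ is abelian, is residually definable, and contains a nontrivial power of $z$. Let $q$ be a power of $p$. Then $S=\{x^q:x\in Z\}$ is an infinite residually definable subgroup of $V_d$.

By Lemma \ref{lemma-W}(i), the homomorphism $x\mapsto x^q$ sends $Z\cap W_{\lceil t/q\rceil}$ into $W_t$. So, by Lemma \ref{lemma-W}(ii),
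$$|SW_t/W_t|\le|V:W_{\lceil t/q\rceil}|\le2^{\kappa\lceil t/q\rceil}.$$
Thus $\dim S\le\kappa/q$. For large $q$ this contradicts Lemma \ref{lemma-gap}.
\end{proof}

We can now reach the contradiction.

\begin{prop}\label{prop-tf}
The tangent group $L$ is torsion-free.
\end{prop}
\begin{proof}
Keep the assumption that $A\ne0$. By Lemma \ref{lemma-torsion}, Lemma \ref{lemma-W}(i) and Fact \ref{fact-Z}, every finite subset of $W_1$ generates a finite $p$-group.

We first show that $C_V(E)$ is infinite for every finite $E\subseteq W_1$. Let $n$ be so large that $V_n\le W_1$, and take $1\ne x\in V_n$. The finite $p$-group $P=\langle E,x\rangle$ has the nontrivial normal subgroup $P\cap V_n$, which meets the centre of $P$ nontrivially. So $C_V(E)$ has nontrivial elements in every $V_n$.

By Lemma \ref{lemma-rank}, there is no increasing chain of $d+1$ infinite residually definable subgroups, each of infinite index in the next. So we can choose a finite $E\subseteq W_1$ such that, for every $w\in W_1$, the group $C_V(E\cup\{w\})$ has finite index in $C=C_V(E)$. Each $w\in W_1$ then centralizes $C\cap V_n$ for some $n$. In other words, $W_1$ is the union of its closed subgroups $C_{W_1}(C\cap V_n)$.

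By the Baire category theorem, one of these subgroups is open. So the elements of the infinite group $C\cap V_n$ centralize an open subgroup. This contradicts Lemma \ref{lemma-tangent}(v).
\end{proof}

\section{On $p$-adic Lie groups}\label{sec-padic}

By Propositions \ref{prop-Lie} and \ref{prop-tf}, $G$ is a $p$-adic Lie group. The passage from there to algebraic groups follows known lines; compare \cite{CCLTV}.

\begin{fact}[\cite{Tits64}, \cite{Prasad}, and Chapter I of \cite{Margulis}]\label{fact-alg}
Let $\Hh$ be an adjoint $\Q_p$-simple group. If $\Hh$ is anisotropic, then $\Hh(\Q_p)$ is compact. If $\Hh$ is isotropic, then $\Hh(\Q_p)^+$ is open and of finite index in $\Hh(\Q_p)$, and it is the image of the $\Q_p$-points of the simply connected cover. In that case $\Hh(\Q_p)^+$ is contained in every non-compact open subgroup of $\Hh(\Q_p)$, and in every nontrivial subgroup of $\Hh(\Q_p)$ that it normalizes.
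\end{fact}

\begin{proof}[Proof of Theorem \ref{thm-main}(i)]
Let $\mathfrak g\neq0$ be the Lie algebra of $G$. An element in the kernel of $\Ad$ centralizes an open subgroup. So $\Ad$ is injective by Lemma \ref{lemma-tangent}(v), and hence so is $\ad$.

Suppose that $\mathfrak g$ is not semisimple. Then it has a nonzero abelian ideal $\mathfrak a$ which is invariant under $\Ad(G)$. For $x,y\in\mathfrak a$ we have $\ad(x)\ad(y)=0$, so $1+\ad(\mathfrak a)$ is a group isomorphic to $\mathfrak a$. Its preimage $N$ under $\Ad$ is a closed normal subgroup of $G$, containing $\exp(x)$ for all small $x\in\mathfrak a$. By the open mapping theorem, $N$ is isomorphic to an open subgroup of $\mathfrak a$. Since $N$ is cocompact in $G$, it is compactly generated. A compactly generated open subgroup of a finite-dimensional $\Q_p$-vector space is compact. So $G$ is compact, a contradiction.

Thus $\mathfrak g$ is semisimple. Let $\Hh$ be the identity component of the algebraic group $\Aut(\mathfrak g)$, so that $\Aut(\mathfrak g)=\Aut(\Hh)$. The map $\Ad$ induces an isomorphism of Lie algebras. So it identifies $G$ with an open subgroup of $\Aut(\Hh)(\Q_p)$.

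Write $\Hh=\prod_i\Hh_i$ with $\Hh_i$ simple over $\Q_p$. Let $J$ be the set of $i$ for which $G\cap\Hh(\Q_p)$ has compact projection to $\Hh_i(\Q_p)$. Then $G\cap\prod_{i\in J}\Hh_i(\Q_p)$ is a compact normal subgroup of $G$, which is nontrivial unless $J$ is empty. So $J$ is empty. By Fact \ref{fact-alg}, each $\Hh_i$ is isotropic and the $i$-th projection contains $\Hh_i(\Q_p)^+$. This projection normalizes the nontrivial group $G\cap\Hh_i(\Q_p)$, which therefore contains $\Hh_i(\Q_p)^+$. Hence $\Hh(\Q_p)^+\le G$, and both indices are finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-simple}]
Clearly (i) implies (ii). Assume (ii), and apply Theorem \ref{thm-main}(i). By simplicity, $G$ equals its open normal subgroup $\Hh(\Q_p)^+$, and $\Hh$ has only one factor. This is (iii).

Assume (iii). By Fact \ref{fact-alg}, $G$ is definable in the field $\Q_p$. Every compact open subgroup is a finite union of cosets of a congruence subgroup, so it is definable too. Since $\Q_p$ is dp-minimal \cite{DGL}, we get (i) for every $V$.
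\end{proof}

It remains to find the flag variety among the flows of $\Gamma$. A $\Gamma$-flow $X$ is \emph{externally definable} if, for each $x\in X$, the preimages of any two disjoint closed sets under $\gamma\mapsto\gamma x$ are separated by an externally definable set. This property passes to subflows and factors.

\begin{proof}[Proof of Theorem \ref{thm-main}(ii)]
The action of $\Hh(\Q_p)^+$ on $\F$ is minimal and strongly proximal \cite{Margulis}. So the same is true for $G$, and by density for $\Gamma$. We show that it is externally definable.

Let $\Sub(G)$ be the compact space of closed subgroups of $G$, with the Chabauty topology and the action by conjugation. Its clopen sets are generated by the sets $\{Q:Q\cap O\ne\emptyset\}$, where $O$ is a coset of some $V_m$. Let $\Omega_n$ be the orbit closure of $V_n$ in $\Sub(G)$. For fixed $O$, the sets
$$\{\gamma\in\Gamma:\pi(\gamma)Q\pi(\gamma)^{-1}\cap O\ne\emptyset\},\qquad Q\text{ a conjugate of }V_n,$$
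are instances of one formula. For arbitrary $Q\in\Omega_n$, the corresponding set is a pointwise limit of these, so it is externally definable. Thus $\Omega_n$ is an externally definable $\Gamma$-flow.

For $\xi\in\F$, let $G_\xi$ be its stabilizer, and let $U_\xi\le G$ be the group of $\Q_p$-points of the unipotent radical of $\xi$. By the Bruhat decomposition, $\xi$ is the only fixed point of $U_\xi$ in $\F$. Fix $\xi$. A suitable regular element $a\in\Hh(\Q_p)^+\cap G_\xi$ of a maximal split torus has the following two properties:
\begin{itemize}
\item $a^{-j}ua^j\to1$ for all $u\in U_\xi$;
\item $a^j\zeta\to\xi$ uniformly for $\zeta$ in a neighbourhood of $\xi$.
\end{itemize}
Take $n$ such that $V_n\xi$ lies in this neighbourhood, and let $Q\in\Omega_n$ be a limit point of $(a^jV_na^{-j})_j$. The first property gives $U_\xi\le Q$, and the second gives $Q\le G_\xi$.

Every pair $(Q',\xi')$ in the orbit closure of $(Q,\xi)$ in $\Omega_n\times\F$ satisfies $U_{\xi'}\le Q'\le G_{\xi'}$. So $\xi'$ is the unique fixed point of $Q'$, and this orbit closure is the graph of a continuous equivariant map. Hence $\F$ is a factor of a subflow of $\Omega_n$, and is externally definable.

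By universality, $\F$ is a factor of $\up(\Gamma)$ in the Shelah expansion. Finally, suppose that $\Gamma$ is definably amenable. It remains so in the Shelah expansion \cite{CPS}, and then $\F$ carries an invariant probability measure. This is impossible for a nontrivial boundary.
\end{proof}

\section{Groups acting on trees}\label{sec-tree}

Let $\Gamma$, $\Tr$, $o$ and $G$ be as in Theorem \ref{thm-tree}. A \emph{line} is a bi-infinite geodesic. We use the following standard properties of minimal non-elementary actions.

\begin{fact}[see \cite{Tits70,CM}]\label{fact-tree}
The tree $\Tr$ has no leaves, and every vertex lies on the axis of a hyperbolic element of $\Gamma$. Every $\Gamma$-orbit in $\partial\Tr$ is dense. Every nontrivial normal subgroup of $G$ contains a hyperbolic element.
\end{fact}

Fix a hyperbolic element $a\in\Gamma$ whose axis $\Lambda$ contains $o$. Let $a^+$ and $a^-$ be its attracting and repelling ends, and let $\ell$ be its translation length.

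\begin{lemma}\label{lemma-segment}
Every finite segment of $\Tr$ has a $\Gamma$-translate contained in $\Lambda$.
\end{lemma}
\begin{proof}
Suppose that a segment $c$, of length $|c|\ge1$, has no such translate. We use its translates as markers, and produce a formula with the independence property.

By Fact \ref{fact-tree}, there are $g,h\in\Gamma$ such that the line from $ga^-$ to $ha^+$ contains $c$. With $b=g^{-1}h$, the line from $a^-$ to $ba^+$ contains a translate of $c$. Put $\beta=a^Rba^R$, with $R$ large. Then
$$a^{-1}o,\quad o,\quad\beta o,\quad\beta ao$$
lie on a geodesic in this order, and $[o,\beta o]$ contains a translate of $c$.

Let $w$ be a positive word in $a$ and $\beta$ with no two consecutive letters $\beta$. The translates of $[o,ao]$ and $[o,\beta o]$ given by the letters of $w$ fit together without backtracking. So they make up the geodesic $[o,wo]$.

Call a point of a segment a \emph{marker} if it is the midpoint of a translate of $c$ contained in that segment. In $[o,wo]$, every $\beta$-piece contains a marker. No translate of $c$ lies in a run of $a$-pieces, so every marker is within distance $|c|$ of a $\beta$-piece.

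Put $e=2(d(o,\beta o)+|c|)$ and $m_i=3ei$ for $i\ge1$. For a finite set $I$ of positive integers, let
$$u_i=\beta a^{m_i}\beta,\qquad w_I=\Big(\prod_{i\in I}\beta a^{m_i}\Big)\beta.$$
The distance between two consecutive markers of $[o,w_Io]$ is either at most $e$, or within $e$ of $m_j\ell$ for some $j\in I$. The segment $[o,u_io]$ has two consecutive markers whose distance is within $e$ of $m_i\ell$.

If a translate of $[o,u_io]$ lies in $[o,w_Io]$, then these two markers remain consecutive there. Indeed, a translate of $c$ in $[o,w_Io]$ with midpoint between them is contained in the translate of $[o,u_io]$. By the choice of the $m_i$, this forces $i\in I$. Conversely, if $i\in I$, then $u_i$ is a subword of $w_I$. Therefore
$$i\in I\iff\exists\gamma\in\Gamma\ \big(\gamma o\in[o,w_Io]\ \wedge\ \gamma u_io\in[o,w_Io]\big).$$
This contradicts NIP.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tree}]
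(i) Let $(x_j)_{j\in\Z}$ be a line. By Lemma \ref{lemma-segment}, there are $g_n\in G$ with $g_n[x_{-n},x_n]\subseteq\Lambda$. After multiplying by powers of $a$, we may assume that $d(o,g_nx_0)\le\ell$. Since $\Tr$ is locally finite, a subsequence of $(g_n)$ converges in $G$. The limit maps the line onto $\Lambda$.

(ii) Let $N$ be a nontrivial closed normal subgroup of $G$. It contains a hyperbolic element, say of translation length $\ell'$. By (i), every line is the axis of a conjugate of this element. Any two vertices lie on a common line. So every vertex is within distance $\ell'$ of the orbit $No$. Thus $N$ acts cocompactly on $\Tr$, and is cocompact in $G$.

In particular $G$ acts properly and cocompactly on $\Tr$, so it is compactly generated. It is not compact, since it contains hyperbolic elements. It is not discrete, since it is transitive on the uncountable set of lines. The stabilizer of $o$ in $\Gamma$ is defined by $\gamma o\in[o,o]$. So Theorem \ref{thm-main} applies.

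Now $G$ acts properly and cocompactly both on $\Tr$ and on the Bruhat--Tits building of $\Hh$. The building is therefore quasi-isometric to a tree. It contains no Euclidean plane, so $\Hh$ has $\Q_p$-rank one. The building is then a tree whose space of ends is $\F$, and the quasi-isometry induces a $G$-equivariant homeomorphism $\partial\Tr\cong\F$.
\end{proof}

\begin{example}
The action of $\SL_2(\Q_p)$ on its Bruhat--Tits tree is definable in the field $\Q_p$. Its space of ends is the projective line, which underlies the flow studied in \cite{PPY,Zhang}. On the other hand, the action of a finitely generated non-abelian free group on its Cayley tree is not definable in any NIP structure, by Theorem \ref{thm-tree}(i). By Theorem \ref{thm-simple}, the groups $\mathrm{PSL}_n(\mathbb F_q((t)))$ and Neretin's groups are not definable completions of any group of finite dp-rank.
\end{example}

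\end{document}
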